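\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\comp}{\operatorname{comp}}
\newcommand{\cut}{\operatorname{cut}}

\begin{document}

\title[Random Vertex Sets of a $k$-Connected Graph]{A Sharp Bound on the Probability that a Random Vertex Set of a $k$-Connected Graph is Connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The subject of this paper is the probability that a random set of vertices of a $k$-connected graph induces a connected subgraph. For random sets of edges, the worst case was found by Lomonosov and Polesskii in 1972. For vertices, the known bounds lose a constant factor in the exponent. The main result is that, if each of the $n$ vertices is kept with probability $p$, then the probability of failure is at most $C(n/k)^2(1-p^2)^k$, where $C$ is an absolute constant. A ring of cliques attains this bound up to the constant. We also prove the vertex analog of Karger's sampling theorem: the induced subgraph has connectivity at least $(1-\eps)kp^2$ with high probability once $kp^2\geq 100\,\eps^{-2}\log 2n$. As an application, the average size of a connected vertex set of a $k$-connected graph of minimum degree $\delta$ exceeds $(n+1)/2$ by at most $C(k/\delta)(3/4)^{k/2}n$, which is also sharp up to the constant.
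\end{abstract}

\section{Introduction} \label{sec:intro}

Let $G$ be a finite simple connected graph with vertex set $V$ and order $n\geq 2$. A nonempty set $U\subseteq V$ is a {\bf connected set} if the induced subgraph $G[U]$ is connected. Write $N(G)$ for the number of connected sets and $S(G)$ for the sum of their sizes. Their {\bf average size} and their {\bf density} are
\[A(G)=\frac{S(G)}{N(G)} \qquad\text{and}\qquad D(G)=\frac{A(G)}{n}.\]
The symbols $N(G,z)$, $S(G,z)$ and $A(G,z)$ have the same meaning for the connected sets that contain a given vertex $z$.

Let $V_p$ be the random set that contains each vertex independently with probability $p$. The {\bf node reliability} $R(G,p)$ is the probability that $V_p$ is a connected set. It determines the parameters above, because
\[N(G)=2^nR(G,\tfrac12)\qquad\text{and}\qquad A(G)=\frac n2+\frac{R'(G,\frac12)}{4R(G,\frac12)}.\]
Let $R^*(G,p)\leq R(G,p)$ be the probability that $V_p$ is a connected dominating set.

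Vince \cite{V1} and Haslegrave \cite{H1} proved that the path minimizes $A(G)$ among connected graphs of order $n$. A path is as poorly connected as a connected graph can be, and one expects that in a highly connected graph the connected sets behave like arbitrary subsets of $V$. The question is how much connectivity this requires. The corresponding question for sets of edges was answered by Lomonosov and Polesskii \cite{LP}. The main result of this paper answers it for sets of vertices.

Throughout, $k\geq1$ and $\delta\geq k$ are integers, logarithms are natural, and $C, C_1, C_2$ and $c$ denote positive absolute constants. A $k$-connected graph has minimum degree at least $k$, so one may always take $\delta=k$.

\begin{theorem} \label{thm:main}
Let $G$ be a $k$-connected graph of order $n$ and minimum degree at least $\delta$. For all $p\in[0,1]$,
\begin{equation}\label{eq:fail}
1-R^*(G,p)\leq C\Big(\frac n\delta\Big)^2(1-p^2)^k,
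\end{equation}
and for all $p\geq 1/(2\sqrt\delta)$,
\begin{equation}\label{eq:success}
R^*(G,p)\geq \Big(1-(1-p^2)^{k/2}\Big)^{Cn/\delta}.
\end{equation}
In particular, both inequalities hold for $R(G,p)$.
\end{theorem}

If $k$ is even or $p$ is bounded away from $1$, then a ring of cliques shows that \eqref{eq:fail} is best possible up to the value of $C$ (Proposition~\ref{prop:ring}). We have not tried to optimize $C$, and the value given by the proof is very large. It affects neither the location of the connectivity threshold nor the order of its width.

\begin{cor}\label{cor:threshold}
Let $n,k,p$ vary, and put $\omega=k\log\frac1{1-p^2}-2\log\frac nk$.
\begin{enumerate}
\item If $\omega\to+\infty$, then $R(G,p)\to1$ for all $k$-connected graphs $G$ of order $n$.
\item If $\omega\to-\infty$, if $p\geq 1/(2\sqrt k)$, and if $k$ is even or $p$ is bounded away from $1$, then there are $k$-connected graphs $G$ of order $n$ with $R(G,p)\to0$.
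\end{enumerate}
\end{cor}

Thus, when $1\ll\log(n/k)\ll k$, the threshold is asymptotic to $\sqrt{2\log(n/k)/k}$. At $p=1/2$, Theorem~\ref{thm:main} says that
\[1-\frac{N(G)}{2^n}\leq C\Big(\frac n\delta\Big)^2\Big(\frac34\Big)^k \qquad\text{and}\qquad \frac{N(G)}{2^n}\geq\exp\Big(-C\,\frac n\delta\Big(\frac34\Big)^{k/2}\Big).\]
The second result determines how much connectivity survives above the threshold.

\begin{theorem}\label{thm:sample}
Let $G$ be a $k$-connected graph of order $n$, let $0<\eps<1$, and assume that $\eps^2kp^2\geq100\log 2n$. With probability at least $1-2e^{-\eps^2kp^2/16}$, the vertex connectivity of $G[V_p]$ is at least $(1-\eps)kp^2$.
\end{theorem}

The value $kp^2$ cannot be increased, as two large cliques joined by a matching of $k$ edges show. The third result concerns the average size. Its first inequality is due to Vince \cite[Corollary 3.2]{V1} and Haslegrave \cite{H1}, and is included for comparison.

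\begin{theorem}\label{thm:average}
If $G$ is a $k$-connected graph of order $n$ and minimum degree at least $\delta$, then for every vertex $z$
\[\frac{n+1}2\leq A(G,z)\leq\frac{n+1}2+C\,\frac k\delta\Big(\frac34\Big)^{k/2}n.\]
The upper bound also holds for $A(G)$.
\end{theorem}

For every $k$ and $\delta$, the last term is best possible up to the value of $C$ (Proposition~\ref{prop:ringdensity}). So the largest limiting density is $\frac12+\Theta\big((\sqrt3/2)^k\big)$ for $k$-connected graphs, and $\frac12+\Theta(1/\delta)$ for connected graphs of minimum degree at least $\delta$.

Section~\ref{sec:lit} describes earlier work. Section~\ref{sec:pieces} introduces the pieces of a vertex set and proves two counting lemmas about them. In Section~\ref{sec:moment} these lead to the central estimate (Theorem~\ref{thm:moment}), a bound on the second moment of the number of pieces. Theorems~\ref{thm:main} and \ref{thm:average} are deduced from it in Sections~\ref{sec:proof} and \ref{sec:average}. Theorem~\ref{thm:sample} is proved, by a different method, in Section~\ref{sec:sample}. The extremal examples appear in Section~\ref{sec:ring}, and two open problems in Section~\ref{sec:open}.

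\section{Previous results} \label{sec:lit}

The average size of a connected set was first studied for trees by Jamison \cite{J}, and for general graphs by Kroeker, Mol, and Oellermann \cite{O}. Their conjecture that $A(G)\geq(n+2)/3$ was proved in \cite{V1,H1}. For $k$-connected graphs, Vince \cite{V2} obtained $D(G)\geq\frac12\big(1-\frac1{2^k+1}\big)$. Chen and Ma \cite{CM} have recently shown that $D(G)>1/2$ if $G$ is $2$-connected or has minimum degree at least $3$, the latter having been conjectured by Vince. Concerning upper bounds, it was asked in \cite{V1} whether minimum degree $3$ keeps the density away from $1$. Haslegrave \cite{H2} showed that it does, and that $D(G)\to1/2$ as the minimum degree $\delta$ tends to infinity. His argument gives the rate $O\big(\sqrt{\log\delta/\delta}\,\big)$.

For random sets of edges the picture is classical. Lomonosov and Polesskii \cite{LP} proved that, for even $k$, the least reliable $k$-edge-connected multigraph of order $n$ is the cycle with every edge repeated $k/2$ times. In particular the probability of failure is at most $\binom n2(1-p)^k$. Karger \cite{K} proved that the surviving edge connectivity is at least $(1-\eps)kp$ with high probability once $kp\geq C\eps^{-2}\log n$. His proof rests on the fact that there are only polynomially many small edge cuts. A graph can have exponentially many minimum vertex cuts, so this approach is not available for vertices.

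The study of vertex sampling in $k$-connected graphs was begun by Censor-Hillel, Ghaffari, and Kuhn \cite{CGK}, who showed that $V_p$ is connected with high probability if $p\geq C\log n/\sqrt k$. Censor-Hillel, Ghaffari, Giakkoupis, Haeupler, and Kuhn \cite{CGGHK} proved that $kp^2\geq C\log n$ suffices, and that $G[V_p]$ then has connectivity at least $ckp^2$. Christoph, Hunter, and Sudakov \cite{CHS} have given a new proof of a bound of this form. Ai and Shi \cite{AS} proved a version for graphs of small independence number that does not involve $n$. These arguments expose the random set in several rounds and lose a constant factor in $kp^2$. They therefore do not locate the threshold, and they bound the probability of failure only by a small power of its true worst-case value.

Several ideas are borrowed from this literature. Following the number of components as $p$ increases goes back to \cite{LP}. The use of Menger's theorem to find connecting paths with at most two inner vertices is from \cite{CGK}, where cliques joined by matchings also serve as examples. Passing from connectedness to higher connectivity by sampling a second time appears in \cite{CGGHK,CHS}. Section~\ref{sec:sample} uses the reduction lemma for element connectivity of Hind and Oellermann \cite{HO}; see also \cite{CK}. The main new ingredients are Lemmas~\ref{lem:switch} and \ref{lem:weights}, which make separate rounds unnecessary, and Lemma~\ref{lem:mark}.

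Three standard tools will be used. We write $X+v$ and $X-v$ for $X\cup\{v\}$ and $X\setminus\{v\}$. The Margulis--Russo formula states that, for any real function $F$ on the subsets of $V$,
\begin{equation}\label{eq:russo}
\frac{d}{dt}\E F(V_t)=\sum_{v\in V}\E\big[F(V_t+v)-F(V_t-v)\big].
\end{equation}
Harris' inequality \cite{Ha} states that an increasing and a decreasing function of $V_t$ have nonpositive covariance. Chernoff's bound states that a binomial variable with mean $\mu$ is less than $(1-a)\mu$ with probability at most $e^{-a^2\mu/2}$.

\section{The Pieces of a Vertex Set} \label{sec:pieces}

In Sections~\ref{sec:pieces}--\ref{sec:average}, $G$ is a $k$-connected graph of order $n$ and minimum degree at least $\delta$. For $X\subseteq V$, let $\Gamma[X]$ consist of $X$ and all neighbors of its vertices, and write $\Gamma[v]$ for $\Gamma[\{v\}]$. A vertex outside $\Gamma[X]$ is {\bf undominated}. By a component of $X$ we mean the vertex set of a component of $G[X]$.

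\begin{definition}
The {\bf pieces} of $X$ are the components of $X$ and the singletons $\{w\}$ with $w$ undominated. Their number is $m(X)$. A vertex $v\notin X$ {\bf sees} a piece $P$ if $P$ meets $\Gamma[v]$. It {\bf approaches} $P$ if it does not see $P$, but has a neighbor $u\notin X$ that sees $P$ and no other piece. Let $r(X,v)$ be the number of pieces that $v$ sees, and $d(X,v)$ the number that it approaches.
\end{definition}

Every $v\notin X$ sees at least one piece: a component if $v$ is dominated, and $\{v\}$ if it is not. When $v$ is added to $X$, the pieces that it sees are replaced by a single component, and the other pieces are unchanged. Hence
\begin{equation}\label{eq:merge}
m(X+v)=m(X)-r(X,v)+1.
\end{equation}
In particular $m$ is a decreasing function. Also, $m(X)=1$ if and only if $X$ is a connected dominating set.

\begin{lemma}\label{lem:menger}
If $m(X)\geq2$, then
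\[k\,m(X)\leq\sum_{v\notin X,\; r(X,v)\geq2}r(X,v)+\sum_{v\notin X}d(X,v).\]
\end{lemma}

\begin{proof}
It suffices to find, for each piece $P$, at least $k$ vertices outside $X$, each of which either approaches $P$, or sees $P$ and a second piece.

If $P=\{w\}$ with $w$ undominated, take the neighbors of $w$. They lie outside $X$ and see $P$. Each of them also sees a component or its own singleton.

If $P$ is a component, choose $a\in P$ and a vertex $b$ in another piece. Then $b\notin\Gamma[P]$, and by Menger's theorem there are $k$ internally disjoint paths from $a$ to $b$. We select an inner vertex of each. Let $u$ be the last vertex of the path in $\Gamma[P]$, and let $v$ be the next vertex. Since $v\notin\Gamma[P]$, we have $u\in\Gamma[P]\setminus P$. So $u$ is an inner vertex, lies outside $X$, and sees $P$. If $u$ sees a second piece, select $u$. If not, then $v$ lies in no piece, so $v\notin X$ and $v\neq b$. In this case $v$ approaches $P$, and we select $v$.
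\end{proof}

A vertex that only approaches a piece is of no immediate use in reducing $m$. The next lemma trades such vertices for vertices that see several pieces, without changing the number of pieces.

Fix $t\in(0,1)$, a vertex $v$, and an integer $M\geq1$, and put $q=1-t$. For $0\leq j\leq M$, let $\mathcal E_j$ be the family of sets $X$ such that $m(X)=M+1$, $v\notin X$ and $r(X,v)=j+1$. Define
\[\begin{aligned}
w_j&=\PP(V_t\in\mathcal E_j),\qquad\qquad d_j=\sum_{X\in\mathcal E_j}d(X,v)\,\PP(V_t=X),\\
s_j&=\PP(V_t\in\mathcal E_j\text{ and $v$ has exactly $j+1$ neighbors in }V_t).
\end{aligned}\]

\begin{lemma}\label{lem:switch}
We have $d_j\leq(M-j)w_j$ for $0\leq j\leq M$, and
\[t\,d_j\leq q\big((j+1)w_{j+1}+s_{j+1}\big)\qquad\text{for } 0\leq j<M.\]
\end{lemma}

\begin{proof}
The first inequality holds because $v$ does not approach a piece that it sees.

For the second, consider a pair $(X,P)$, where $X\in\mathcal E_j$ and $v$ approaches the piece $P$. Choose a neighbor $u\notin X$ of $v$ that sees only $P$. The piece $P$ is a component. Otherwise $u$ would see no component, so that $P=\{u\}$, and $v$ would see $P$. Therefore $X'=X+u$ has the same pieces as $X$, except that $P$ is replaced by $P'=P+u$. The vertex $v$ sees $P'$, and $u$ is its only neighbor in $P'$. It follows that $X'\in\mathcal E_{j+1}$, and that $(X,P)$ can be recovered from $(X',P')$. Moreover $\PP(V_t=X')=(t/q)\,\PP(V_t=X)$.

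A given $X'\in\mathcal E_{j+1}$ has at most $j+2$ components that contain exactly one neighbor of $v$. If it has $j+2$ of them, then they are all the pieces that $v$ sees, and $v$ has exactly $j+2$ neighbors in $X'$. Summing over the pairs $(X,P)$ gives $(t/q)d_j\leq(j+1)w_{j+1}+s_{j+1}$.
\end{proof}

\section{An Inequality for the Number of Pieces} \label{sec:moment}

The main result of this section is the following. Its proof appears after two lemmas.

\begin{theorem}\label{thm:moment}
If $1/(4\sqrt\delta)\leq t\leq1$, then
\[\E\big(m(V_t)-1\big)^2\leq C_1\Big(\frac n\delta\Big)^2(1-t^2)^k.\]
\end{theorem}

By \eqref{eq:merge}, adding $v$ to a set in $\mathcal E_j$ lowers $(m-1)^2$ by $j(2M-j)$. Let
\[g_j=\frac{M+1}{2M^2}\,j(2M-j),\]
and note that $g_j\geq j/2$ for $0\leq j\leq M$. The first lemma combines the two inequalities of Lemma~\ref{lem:switch} in the proportions that suit this function.

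\begin{lemma}\label{lem:weights}
With the notation of Lemma~\ref{lem:switch},
\[t\Big(\sum_{j=1}^M(j+1)w_j+\sum_{j=0}^Md_j\Big)\leq(1+t)\sum_{j=1}^Mg_jw_j+q\sum_{j=1}^Ms_j.\]
\end{lemma}

\begin{proof}
Let $\alpha_0=0$, and for $1\leq j\leq M$ let
\[\alpha_j=\frac{j(M+1)-(M-1)}{2M^2}\in[0,1].\]
By Lemma~\ref{lem:switch} we have $d_M=0$ and, for $j<M$,
\[t\,d_j\leq t\alpha_j(M-j)w_j+q(1-\alpha_j)(j+1)w_{j+1}+q\,s_{j+1}.\]
So the left side of the claimed inequality is at most
\[\sum_{j=1}^M\Big(t\big(j+1+\alpha_j(M-j)\big)+q(1-\alpha_{j-1})j\Big)w_j+q\sum_{j=1}^Ms_j.\]
Direct calculation gives $(1-\alpha_{j-1})j=g_j$ for $j\geq2$, and $1-\alpha_0=1\leq g_1$. It also gives
\[2g_j-\big(j+1+\alpha_j(M-j)\big)=\frac{(M+1)(j-1)(M-j)}{2M^2}\geq0.\]
Hence the coefficient of $w_j$ is at most $(2t+q)g_j=(1+t)g_j$.
\end{proof}

The terms $s_j$ are errors. For large $j$ they are small compared with $g_jw_j$. For small $j$ they arise only when $v$ has unusually few neighbors in $V_t$. Put
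\[L=\frac{\delta t\sqrt q}{20},\]
and call a vertex {\bf poor} if it has at most $2L$ neighbors in $V_t$.

\begin{lemma}\label{lem:poor}
Each vertex is poor with probability at most $(1-t^2)^ke^{-\delta t/8}$.
\end{lemma}

\begin{proof}
Let $B$ be the number of vertices of $V_t$ among $\delta$ fixed neighbors of the vertex. Markov's inequality for $(q/2)^B$ gives
\[\PP(B\leq2L)\leq\Big(\frac2q\Big)^{2L}\Big(q+\frac{tq}2\Big)^\delta=\Big(\frac2q\Big)^{2L}(1-t^2)^\delta\Big(1-\frac t{2(1+t)}\Big)^\delta.\]
Since $\sqrt q\log(2/q)\leq2\sqrt2/e<5/4$, the first factor on the right is at most $e^{\delta t/8}$. The second is at most $(1-t^2)^k$, and the third is at most $e^{-\delta t/4}$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:moment}}]
Let $f(t)=\E(m(V_t)-1)^2$. Since $f(1)=0$, we may assume that $t<1$. The numbers $w_j$ depend on $v$ and $M$, and by \eqref{eq:russo} and \eqref{eq:merge}
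\begin{equation}\label{eq:derivative}
-qf'(t)=\sum_{M\geq1}\sum_{v\in V}\sum_{j=1}^Mj(2M-j)w_j.
\end{equation}

{\it Step 1. A differential inequality.} If $j\geq L$, then $s_j\leq w_j\leq 2g_jw_j/L$. If $1\leq j<L$, then $j+1<2L$, so $v$ is poor on the event that defines $s_j$. Put $\beta=2q/L=40\sqrt q/(\delta t)$. Taking expectations in Lemma~\ref{lem:menger} over the event $m(V_t)=M+1$, and then applying Lemma~\ref{lem:weights} at every vertex, we obtain
\[\begin{aligned}kt(M+1)\,\PP\big(m(V_t)=M+1\big)\leq{}&(1+t+\beta)\sum_{v\in V}\sum_{j=1}^Mg_jw_j\\&+q\sum_{v\in V}\PP\big(v\text{ is poor and }m(V_t)=M+1\big).\end{aligned}\]
Multiply by $2M^2/(M+1)$, which is at most $2n$, and sum over $M\geq1$. By \eqref{eq:derivative} and Lemma~\ref{lem:poor},
\[2kt\,f(t)\leq-(1+t+\beta)\,qf'(t)+2qn^2(1-t^2)^ke^{-\delta t/8}.\]
Now $1/(1+t+\beta)\geq1/(1+t)-\beta$, and $2kt\beta/q\leq80/\sqrt q$ because $k\leq\delta$. Therefore
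\[f'(t)\leq-\Big(\frac{2kt}{1-t^2}-\frac{80}{\sqrt{1-t}}\Big)f(t)+2n^2(1-t^2)^ke^{-\delta t/8}.\]
In terms of $F(t)=(1-t^2)^{-k}f(t)$, this says that
\[F'(t)\leq\frac{80}{\sqrt{1-t}}\,F(t)+2n^2e^{-\delta t/8}.\]
Let $t_0=1/(4\sqrt\delta)$. The coefficient of $F(t)$ has integral $160$ over $[0,1]$, so for $t_0\leq t<1$
\begin{equation}\label{eq:gronwall}
F(t)\leq e^{160}\Big(F(t_0)+\frac{16n^2}\delta\, e^{-\sqrt\delta/32}\Big).
\end{equation}

{\it Step 2. The initial value.} Let $Z$ be the number of vertices with fewer than $\delta t_0/2$ neighbors in $V_{t_0}$. By Chernoff's bound, $\E Z^2\leq n\,\E Z\leq n^2e^{-\sqrt\delta/32}$. A piece of $V_{t_0}$ that contains no such vertex is a component with more than $\delta t_0/2$ vertices. Hence
\[m(V_{t_0})\leq Z+\frac{2|V_{t_0}|}{\delta t_0}.\]
Since $nt_0\geq1/4$, we have $\E|V_{t_0}|^2\leq n^2t_0^2+nt_0\leq5n^2t_0^2$. Thus
\[f(t_0)\leq2n^2e^{-\sqrt\delta/32}+\frac{40n^2}{\delta^2}.\]
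Finally, $(1-t_0^2)^k\geq15/16$, and $\delta^2e^{-\sqrt\delta/32}$ is bounded. The theorem now follows from \eqref{eq:gronwall}.
\end{proof}

\section{Proof of the Reliability Theorem} \label{sec:proof}

Call $v\in X$ {\bf pivotal} if $m(X-v)>m(X)$, and let $K(X)$ be the number of pivotal vertices. The function $K$ is not monotone. It is, however, bounded by a decreasing function whose mean is controlled by Theorem~\ref{thm:moment}, and this leads to the following lemma.

\begin{lemma}\label{lem:pivotal}
Let $1/(2\sqrt\delta)\leq t<1$ and $x=(1-t^2)^{k/2}$. If $h$ is a nonnegative increasing function on the subsets of $V$, then
\[\E\big[h(V_t)K(V_t)\big]\leq C_2\,\frac n\delta\cdot\frac{kt^2x}{(1-t^2)(1-x)}\;\E\,h(V_t).\]
\end{lemma}

\begin{proof}
For $X\subseteq V$, let $X_s$ be obtained by keeping each vertex of $X$ independently with probability $s$, and let $\phi_s(X)=\E\,m(X_s)-1$. This is a nonnegative decreasing function of $X$. By \eqref{eq:russo} and \eqref{eq:merge},
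\[-\frac d{ds}\phi_s(X)=\sum_{v\in X}\E\big[r(X_s-v,v)-1\big].\]
If $v$ is pivotal in $X$, then there are $a,b\in\Gamma[v]$ in distinct pieces of $X-v$. They lie in distinct pieces of every subset of $X-v$ that contains $\{a,b\}\cap(X-v)$. So $r(X_s-v,v)\geq2$ with probability at least $s^2$, and the sum above is at least $s^2K(X)$. Integration gives
\[\phi_{1-\eta}(X)\geq\frac\eta4\,K(X)\qquad\text{for }0<\eta\leq\tfrac12.\]
Choose
\[\eta=\frac{(1-x)(1-t^2)}{kt^2}.\]
This is at most $1/2$, because $1-x\leq-\frac k2\log(1-t^2)\leq\frac{kt^2}{2(1-t^2)}$. By Harris' inequality, the Cauchy--Schwarz inequality, and Theorem~\ref{thm:moment},
\[\begin{aligned}\E\big[h(V_t)K(V_t)\big]&\leq\frac4\eta\,\E\,h(V_t)\cdot\E\big[m(V_{t(1-\eta)})-1\big]\\&\leq\frac4\eta\,\E\,h(V_t)\cdot\sqrt{C_1}\;\frac n\delta\,\big(1-t^2(1-\eta)^2\big)^{k/2}.\end{aligned}\]
Since $1-t^2(1-\eta)^2\leq1-t^2+2\eta t^2\leq(1-t^2)(1+2/k)$, the last factor is at most $ex$. The lemma holds with $C_2=4e\sqrt{C_1}$.
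\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
We have $1-R^*(G,p)=\PP(m(V_p)\geq2)\leq\E(m(V_p)-1)^2$. So \eqref{eq:fail} follows from Theorem~\ref{thm:moment} if $p\geq1/(4\sqrt\delta)$. For smaller $p$ we have $(1-p^2)^k\geq15/16$, and \eqref{eq:fail} is trivial for $C\geq2$.

For \eqref{eq:success}, let $h$ be the indicator function of the connected dominating sets. It is increasing, and by \eqref{eq:russo}
\[t\,\frac d{dt}R^*(G,t)=\E\big[h(V_t)K(V_t)\big].\]
With $x=(1-t^2)^{k/2}$, Lemma~\ref{lem:pivotal} gives
\[\frac d{dt}\log R^*(G,t)\leq C_2\,\frac n\delta\cdot\frac{ktx}{(1-t^2)(1-x)}=C_2\,\frac n\delta\cdot\frac d{dt}\log(1-x).\]
Both logarithms vanish at $t=1$. Integrating from $p$ to $1$ proves \eqref{eq:success}.
\end{proof}

\section{The Average Size of a Connected Set} \label{sec:average}

The family of connected sets is not increasing, so Lemma~\ref{lem:pivotal} does not apply to its indicator function. We obtain a uniformly random connected set containing $z$ in another way, as a component of $V_{1/2}$ under an increasing weight.

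\begin{proof}[{\bf Proof of Theorem~\ref{thm:average}}]
Let $\mathcal C$ be the family of connected sets that contain $z$. For $U\in\mathcal C$, let $\cut(U)$ be the number of vertices $v\in U-z$ such that $U-v$ is not connected. Count in two ways the pairs $U'\subset U$ of members of $\mathcal C$ that differ in one vertex:
\[\sum_{U\in\mathcal C}\big(|U|-1-\cut(U)\big)=\sum_{U'\in\mathcal C}\big|\Gamma[U']\setminus U'\big|\leq\sum_{U'\in\mathcal C}\big(n-|U'|\big).\]
Therefore
\begin{equation}\label{eq:cut}
2S(G,z)\leq(n+1)N(G,z)+\sum_{U\in\mathcal C}\cut(U).
\end{equation}

If $z\in X$, let $U(X)$ be the component of $X$ that contains $z$, and put $h(X)=2^{|\Gamma[U(X)]|}$. If $z\notin X$, put $h(X)=0$. The function $h$ is increasing. Each $U\in\mathcal C$ is a component of $V_{1/2}$ with probability $2^{-|\Gamma[U]|}$, so $\E\,h(V_{1/2})=N(G,z)$. Every vertex counted by $\cut(U(X))$ is pivotal in $X$. By Lemma~\ref{lem:pivotal} with $t=1/2$ and $x=(3/4)^{k/2}\leq\sqrt3/2$,
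\[\sum_{U\in\mathcal C}\cut(U)\leq\E\big[h(V_{1/2})K(V_{1/2})\big]\leq3C_2\,\frac{kn}\delta\Big(\frac34\Big)^{k/2}N(G,z).\]
Together with \eqref{eq:cut}, this proves the upper bound on $A(G,z)$.

Finally, $\sum_zN(G,z)=S(G)$. Also $\sum_zS(G,z)$ is the sum of $|U|^2$ over all connected sets $U$, which is at least $S(G)^2/N(G)$. Hence $A(G)\leq\max_zA(G,z)$.
\end{proof}

\section{The Connectivity of a Random Induced Subgraph} \label{sec:sample}

To prove Theorem~\ref{thm:sample}, we thin $V_p$ at random. If $G[V_p]$ has a small vertex cut, then the thinning has a fair chance of removing the whole cut, and this is compared with an upper bound on the probability that the thinned set is disconnected. Keeping each vertex with probability $\theta$ would replace $p^2$ by $\theta^2p^2$ and lose a constant factor. Instead we keep or discard whole connected groups of vertices, which replaces $p^2$ by $\theta p^2$.

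The groups come from the reduction lemma of Hind and Oellermann \cite{HO,CK}. For completeness we prove it in the form needed here.

\begin{lemma}\label{lem:reduce}
Let $T$ be an independent set in a graph $H$, with $|T|\geq2$. Assume that no set of fewer than $k$ vertices outside $T$ separates two vertices of $T$. Then $V(H)\setminus T$ can be partitioned into connected sets $B_1,B_2,\dots$ such that, whenever $T$ is split into two nonempty parts, at least $k$ of the $B_i$ have neighbors in both parts.
\end{lemma}

\begin{proof}
The proof is by induction on the number of edges with both ends outside $T$. If there is no such edge, then the partition into singletons works. Otherwise let $e=uv$ be such an edge. It suffices to show that $H-e$ or the contraction $H/e$ satisfies the hypothesis, since a partition for either graph gives one for $H$.

Assume that neither does. Then there are partitions $(P,X,Q)$ and $(P',Y,Q')$ of $V(H)$ with the following properties. The sets $X$ and $Y$ avoid $T$, and each of $P,Q,P',Q'$ meets $T$. We have $|X|\leq k-1$, and no edge other than $e$ joins $P$ to $Q$. We have $|Y|\leq k$ and $u,v\in Y$, and no edge joins $P'$ to $Q'$.

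After exchanging $P'$ and $Q'$ if necessary, both $P\cap P'$ and $Q\cap Q'$ meet $T$. Neither contains an end of $e$. So these two sets are separated from the rest of $H$ by
\[(X\cap P')\cup(X\cap Y)\cup(P\cap Y)\qquad\text{and}\qquad(X\cap Q')\cup(X\cap Y)\cup(Q\cap Y),\]
respectively. Each separator has at least $k$ vertices by hypothesis. But their sizes add up to $|X|+|Y|\leq2k-1$, a contradiction.
\end{proof}

The next lemma is a form of the Lomonosov--Polesskii bound for hypergraphs; compare \cite{CLP}. Hyperedges may be repeated.

\begin{lemma}\label{lem:hyper}
Consider a hypergraph on a set $T$ such that, whenever $T$ is split into two nonempty parts, at least $k$ hyperedges meet both parts. If each hyperedge is kept independently with probability $\pi$, then the number $m$ of components satisfies $\E\binom m2\leq\binom{|T|}2(1-\pi)^k$.
\end{lemma}

\begin{proof}
Let $r_e$ be the number of components that meet the hyperedge $e$. If $r_e\geq2$, then $e$ has not been kept, and adding it lowers $\binom m2$ by
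\[(r_e-1)\Big(m-\frac{r_e}2\Big)=\frac{r_e(m-1)}2+\frac{(r_e-2)(m-r_e)}2\geq\frac{r_e(m-1)}2.\]
If $m\geq2$, then the sum of $r_e$ over these hyperedges is at least $km$. By \eqref{eq:russo}, applied to the set of hyperedges, $-(1-\pi)\frac d{d\pi}\E\binom m2\geq k\,\E\binom m2$. Integration gives the result.
\end{proof}

\begin{lemma}\label{lem:mark}
Let $W$ be a dominating set of a $k$-connected graph $G$ of order $n$. There is a partition $B_1,B_2,\dots$ of $V\setminus W$ with the following property for all $p,\theta\in[0,1]$. Mark each $B_i$ with probability $\theta$, independently of each other and of $V_p$, and let $Y$ be the set of vertices of $V_p$ that lie in marked sets. Then
\[\PP(W\cup Y\text{ is not connected})\leq\binom n2(1-\theta p^2)^k.\]
\end{lemma}

\begin{proof}
If $W$ is connected, then so is $W\cup Y$. Otherwise contract each component of $W$ to a vertex, let $T$ be the set of these vertices, and take the partition from Lemma~\ref{lem:reduce}. Let $e_i$ be the set of vertices of $T$ with a neighbor in $B_i$. The sets $e_i$ form a hypergraph as in Lemma~\ref{lem:hyper}.

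Let $F_i$ be the random graph on $e_i$ in which two vertices are adjacent if they are joined by a path with one or two inner vertices, all in $Y\cap B_i$. The graphs $F_i$ are independent. If their union is a connected graph on $T$, then $W\cup Y$ is connected. Put $\pi=\theta p^2$. Let $F_i'$ be the complete graph on $e_i$ with probability $\pi$ and the empty graph otherwise, independently of everything else. Write $\comp$ for the number of components on the vertex set $T$, and let $\psi(y)=y(y-1)/2$. We claim that, for every fixed graph $F$ on $T$,
\begin{equation}\label{eq:replace}
\E\,\psi\big(\comp(F\cup F_i)\big)\leq\E\,\psi\big(\comp(F\cup F_i')\big).
\end{equation}

Let $F$ have $m$ components, $r$ of which meet $e_i$. We may assume that $r\geq2$. The set $B_i$ is connected, and each of its vertices has a neighbor in $T$. So $F_i$ is connected when $B_i\subseteq Y$. Hence there are $r-1$ possible edges of $F_i$ that join the $r$ components into one. Each of them is present with probability at least $\theta p^2=\pi$. Therefore $J=m-\comp(F\cup F_i)$ satisfies $0\leq J\leq r-1$ and $\E J\geq\pi(r-1)$. Since $\psi$ is convex and increasing on $[1,\infty)$,
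\[\begin{aligned}\E\,\psi(m-J)&\leq\psi(m)-\frac{\E J}{r-1}\big(\psi(m)-\psi(m-r+1)\big)\\&\leq(1-\pi)\psi(m)+\pi\psi(m-r+1).\end{aligned}\]
This is \eqref{eq:replace}. Now replace the graphs $F_i$ by the graphs $F_i'$ one at a time, conditioning on all the others at each step. By Lemma~\ref{lem:hyper},
\[\E\,\psi\Big(\comp\Big(\bigcup_iF_i\Big)\Big)\leq\E\,\psi\Big(\comp\Big(\bigcup_iF_i'\Big)\Big)\leq\binom n2(1-\pi)^k.\]
The lemma follows, because $\psi(1)=0$ and $\psi(m)\geq1$ for $m\geq2$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:sample}}]
Put
\[\Lambda=\eps^2kp^2,\qquad y=(1-\eps)p^2,\qquad\mu=\Big(1-\frac\eps2\Big)p^2,\qquad\gamma=1-y,\qquad\rho=\frac{2\log2n}{kp\gamma}.\]
Since $\gamma\geq\eps$ and $\Lambda\geq100\log2n$, we have $\rho\leq\eps/50$.

Let $\mathcal G$ be the event that every vertex of $G$ has at least $(1-\eps/2)kp$ neighbors in $V_p$. By Chernoff's bound, $\mathcal G$ fails with probability at most $ne^{-\Lambda/8}\leq e^{-\Lambda/16}$. Let $\mathcal B$ be the event that $\mathcal G$ holds and that $V_p\setminus Z$ is not connected for some $Z\subseteq V_p$ with $|Z|<yk$. On $\mathcal G$ we have $|V_p|>yk+1$. So it suffices to show that $\PP(\mathcal B)\leq e^{-\Lambda/16}$.

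Fix $\theta\in(0,1)$, and consider the following experiment. Form $W$ by keeping each vertex of $V_p$ independently with probability $\rho$. If $W$ is dominating, take a partition as in Lemma~\ref{lem:mark} that depends only on $W$. Mark its sets with probability $\theta$, and let $Y$ consist of the vertices of $V_p$ in marked sets. Let $\mathcal F$ be the event that $W$ is dominating and $W\cup Y$ is not connected. We bound $\PP(\mathcal F)$ in two ways.

{\it Upper bound.} Given $W$, the other vertices lie in $V_p$ independently with probability $p'=(p-\rho p)/(1-\rho p)\geq(1-\rho)p$. As $(p')^2\geq\mu$, Lemma~\ref{lem:mark} gives
\[\PP(\mathcal F)\leq\frac{n^2}2(1-\theta\mu)^k.\]

{\it Lower bound.} Condition on a value of $V_p$ for which $\mathcal B$ holds, and fix a corresponding set $Z$. The number of neighbors that any vertex has in $V_p\setminus Z$ is at least
\[\Big(1-\frac\eps2\Big)kp-yk=kp\Big(\frac\eps2+(1-\eps)(1-p)\Big)\geq\frac{kp\gamma}2.\]
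So $W\setminus Z$ is dominating with probability at least $1-ne^{-\rho kp\gamma/2}=1/2$. Independently, $W\cap Z=\emptyset$ with probability at least $(1-\rho)^{yk}\geq e^{-2\rho kp^2}\geq(2n)^{-4/\gamma}$. Given any such $W$, with probability at least $(1-\theta)^{yk}$ no marked set meets $Z$. In that case $W\cup Y$ is a dominating set contained in $V_p\setminus Z$. It cannot be connected, since then $V_p\setminus Z$ would be connected. Therefore
\[\PP(\mathcal F)\geq\tfrac12(2n)^{-4/\gamma}(1-\theta)^{yk}\,\PP(\mathcal B).\]

Comparing the two bounds,
\[\PP(\mathcal B)\leq(2n)^{6/\gamma}\Big(\frac{1-\theta\mu}{(1-\theta)^y}\Big)^k.\]
As $0<y<\mu<1$, we may choose $\theta$ so that $1-\theta=\frac{y(1-\mu)}{\mu(1-y)}$. The quotient in parentheses then equals $e^{-I}$, where
\[I=y\log\frac y\mu+(1-y)\log\frac{1-y}{1-\mu}=\int_y^\mu\frac{s-y}{s(1-s)}\,ds\geq\frac{(\mu-y)^2}{2\mu\gamma}\geq\frac{\eps^2p^2}{8\gamma}.\]
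Hence $\PP(\mathcal B)\leq\exp\big((6\log2n-\Lambda/8)/\gamma\big)\leq e^{-\Lambda/16}$.
\end{proof}

\section{Rings of Cliques} \label{sec:ring}

Let $n\geq4\delta+2$, and put $\ell=\lceil k/2\rceil$ and $b=\lfloor n/(2\delta+1)\rfloor$. Then $b\geq2$ and $b\geq n/(6\delta)$. Arrange $b$ disjoint cliques in a cycle, each of order at least $2\delta+1$ and with $n$ vertices in all. Join each clique to the next by $\ell$ edges, called a {\bf link}, in such a way that all $b\ell$ link edges are disjoint. The resulting graph is a {\bf ring of cliques}.

Each clique has at least $\delta$ {\bf spare} vertices, which lie on no link edge. The minimum degree is at least $\delta$. The graph is $k$-connected, because the removal of fewer than $k$ vertices destroys at most one link and no clique. A link is {\bf broken} in a vertex set if none of its edges has both ends in the set. In $V_p$ the links are broken independently, each with probability
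\[x_0=(1-p^2)^\ell.\]
This equals $(1-p^2)^{k/2}$ if $k$ is even, and is smaller by the factor $\sqrt{1-p^2}$ if $k$ is odd.

\begin{prop}\label{prop:ring}
If $G$ is a ring of cliques and $p\geq1/(2\sqrt\delta)$, then
\[1-R(G,p)\geq c\,\min\{1,(bx_0)^2\}\qquad\text{and}\qquad R(G,p)\leq3e^{-bx_0/5}.\]
\end{prop}

\begin{proof}
Condition on the set of broken links, and let $B$ be their number. If $B\geq2$, then they divide the ring into $B$ arcs, and no edge of $G[V_p]$ joins two arcs. Independently, each arc contains a spare vertex of $V_p$ with probability at least $1-(1-p)^\delta\geq1-e^{-1/2}$. If $V_p$ is connected, then this happens for at most one arc.

It follows that $1-R(G,p)\geq(1-e^{-1/2})^2\,\PP(B\geq2)$. Splitting the links into two groups, each of size at least $b/3$, gives $\PP(B\geq2)\geq(1-e^{-bx_0/3})^2$. This proves the first inequality.

It also follows that, for $B\geq2$, the conditional probability that $V_p$ is connected is at most $Be^{-(B-1)/2}\leq3e^{-B/4}$. The last bound is trivially valid for $B\leq1$. Hence
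\[R(G,p)\leq3\,\E e^{-B/4}\leq3\exp\big(-(1-e^{-1/4})bx_0\big)\leq3e^{-bx_0/5}.\qedhere\]
\end{proof}

Assume that $k$ is even or that $p$ is bounded away from $1$. The first inequality shows that \eqref{eq:fail} is sharp up to a constant factor whenever it is not trivial. The second shows that the exponent in \eqref{eq:success} has the right order when $(1-p^2)^{k/2}\leq1/2$ and $bx_0$ is large.

\begin{proof}[{\bf Proof of Corollary~\ref{cor:threshold}}]
Take $\delta=k$, and note that $(n/k)^2(1-p^2)^k=e^{-\omega}$. Part (1) follows from \eqref{eq:fail}. In part (2) we have $n/k\to\infty$ and $bx_0\to\infty$, so Proposition~\ref{prop:ring} applies.
\end{proof}

\begin{prop}\label{prop:ringdensity}
Fix $k$ and $\delta$, and let $G_b$ be the ring of $b$ cliques of order $s=2\delta+1$. Then
\[\lim_{b\to\infty}D(G_b)=\frac12+\frac\ell{3s}\cdot\frac{(3/4)^\ell}{1-(3/4)^\ell}\geq\frac12+c\,\frac k\delta\Big(\frac34\Big)^{k/2}.\]
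\end{prop}

\begin{proof}
For real $\tau$, let $Z_b(\tau)$ be the sum of $e^{\tau|U|}$ over the connected sets $U$ of $G_b$. Put $p=e^\tau/(1+e^\tau)$ and $y(\tau)=(1+e^\tau)^s(1-x_0)$. Since $y(0)\geq2$, we have $y(\tau)>1$ for $\tau$ near $0$.

A set with no broken link is connected, so $Z_b\geq y^b$. Conversely, every connected set is contained in a run of $a$ consecutive cliques whose $a-1$ inner links are unbroken, for some $a$ with $1\leq a\leq b$. So, for $\tau$ near $0$,
\[y^b\leq Z_b\leq b\sum_{a=1}^b\frac{y^a}{1-x_0}\leq\frac{b^2y^b}{1-x_0}.\]
Thus the convex functions $b^{-1}\log Z_b$ converge to the smooth function $\log y$ near $0$, and consequently their derivatives at $0$ converge as well. These derivatives are $A(G_b)/b=sD(G_b)$, and
\[(\log y)'(0)=\frac s2+\frac\ell3\cdot\frac{(3/4)^\ell}{1-(3/4)^\ell}.\qedhere\]
\end{proof}

\section{Two Open Problems} \label{sec:open}

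The theorem of Lomonosov and Polesskii is exact, whereas Theorem~\ref{thm:main} involves a constant. The case $\theta=1$ of Lemma~\ref{lem:mark} shows that no constant is needed if the vertices of some dominating set never fail. The constant in general comes from the terms $s_j$, that is, from vertices whose neighbors in the random set all lie in different components.

\begin{question}
Does $1-R^*(G,p)\leq\binom n2(1-p^2)^k$ hold for every $k$-connected graph $G$ of order $n$ and every $p$?
\end{question}

Theorem~\ref{thm:main} gives the correct order of the probability that the connectivity of $G[V_p]$ is zero, while Theorem~\ref{thm:sample} gives the correct leading term of its typical value. A ring of cliques suggests a common strengthening. Let $B$ be a binomial random variable with parameters $k$ and $p^2$.

\begin{question}
Is there an absolute constant $C$ such that, for every $k$-connected graph $G$ of order $n$ and every $j\geq1$, the probability that $G[V_p]$ is not $j$-connected is at most $C(n/k)^2\,\PP(B<j+1)$?
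\end{question}

\end{document}
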